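\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\title[Isotropic Landau equation with measure data]{Global classical solutions with measure data for the isotropic Landau equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the initial data for which the isotropic Landau equation with Coulomb potential has a positive classical solution. They are exactly the nonzero nonnegative Radon measures whose Newtonian potential is not identically infinite, and each of them has a global solution. No symmetry is needed, and the mass, second moment and entropy may be infinite. Every positive classical solution satisfies $u\le C/t$ with a universal constant, and this rate is attained. The main tool is a local, scale invariant estimate for the Fisher information. We also prove uniqueness for a class of data containing singularities stronger than $L^{3/2}$ allows, and we construct a self-similar solution issuing from a Dirac mass.
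\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for
\begin{equation}\label{eq}
u_t=\Div(a[u]\na u-u\na a[u]),\qquad a[u](x,t)=\int_{\R^3}\frac{u(y,t)}{4\pi|x-y|}\,dy,\qquad x\in\R^3,\ t>0,
\end{equation}
or, in nondivergence form, $u_t=a[u]\Delta u+u^2$. This is the spatially homogeneous Landau--Coulomb equation with the trace of the diffusion matrix in place of the matrix itself. It is invariant under translations and under the scalings
\begin{equation}\label{scaling}
u(x,t)\mapsto \tau\,u(Rx,\tau t),\qquad R,\tau>0 .
\end{equation}

Krieger and Strain \cite{KS} introduced the model. They, and then Gressman, Krieger and Strain \cite{GKS}, treated radially decreasing data with a weakened reaction term. Gualdani and Guillen \cite{GG} solved \eqref{eq} itself for such data. Gualdani and Zamponi \cite{GZ} constructed global weak solutions for positive \emph{even} data with finite mass, second moment and entropy. Assuming that an $\eps$-Poincar\'e inequality holds along the solution, they also obtained local upper bounds of order $(1+1/t)^{s}$, $s>9/4$.

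Guillen and Silvestre \cite{GS} later discovered that the Landau equation decreases the Fisher information $\int|\na u|^2/u$. Bowman and Ji \cite{BJ} proved the same for \eqref{eq}, and deduced global existence without symmetry for bounded data with finite Fisher information and sufficiently many moments. For the Landau equation, the Fisher information becomes finite instantly if the datum has finite entropy and enough moments \cite{Ji,DGGL}, and Xu \cite{Xu} has obtained a priori bounds that depend only on mass, energy and entropy. Gismondi, Golding and Novack \cite{GGN} note that analogues for \eqref{eq} of the rough-data existence and uniqueness theorems have not been established.

We prove such theorems, and for existence we reach the largest possible class of data. The total Fisher information is not suited to this task. Heuristically, a point mass $m$ spreads over a distance $(mt)^{1/3}$, so $N$ distant masses of size $1/N$ have Fisher information of order $(N/t)^{2/3}$. We therefore work on balls, with a radius adapted to the point and the time.

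Write $\jp x=(1+|x|^2)^{1/2}$, and let $\cM$ be the set of nonzero nonnegative Radon measures $\mu$ on $\R^3$ with $\int\jp y^{-1}d\mu<\infty$. This last condition means that $a[\mu]\not\equiv\infty$. For $\mu\in\cM$ put
\[
A_R[\mu](x)=\frac1{R^2}\int\frac{d\mu(y)}{(R^2+|x-y|^2)^{1/2}} .
\]
As $R$ increases to infinity,
\begin{equation}\label{mono}
R^2A_R[\mu](x)\searrow0,\qquad R^3A_R[\mu](x)\nearrow\mu(\R^3).
\end{equation}
Hence there is a unique length $\ell=\ell(x,t)>0$, increasing in $t$, such that
\[
t\,A_{\ell}[\mu](x)=1 .
\]
A \emph{classical solution} on $(0,T)$, $0<T\le\infty$, is a function $u>0$ on $\R^3\times(0,T)$ such that $u$, $u_t$, all spatial derivatives of $u$, and $a=a[u]$ are finite and continuous, and \eqref{eq} holds pointwise. The spatial derivatives of $a$ and $u_t$ are then continuous as well. No bound is assumed as $t\to0$. We say that $u$ has \emph{initial trace} $\mu$ if $\int\phi\,u(t)\to\int\phi\,d\mu$ as $t\to0$ for all $\phi\in C_c(\R^3)$. The letters $C,c$ denote positive universal constants; other dependence is indicated.

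\begin{theo}\label{thm.ex}
Every $\mu\in\cM$ is the initial trace of a classical solution of \eqref{eq} on $(0,\infty)$.

Conversely, every classical solution $u$ on $(0,T)$ has an initial trace $\mu\in\cM$. For $x\in\R^3$ and $0<t<T$ it satisfies, with $\ell=\ell(x,t)$,
\begin{gather}
u(x,t)\le C\int\frac{\ell\,d\mu(y)}{(\ell^2+|x-y|^2)^2}\le\frac Ct,\label{main.u}\\
c\,\frac{\ell^2}t\le a(x,t)\le C\,\frac{\ell^2}t,\qquad |\na^ku(x,t)|\le\frac{C_k}{t\,\ell^k}\quad(k\ge1).\label{main.a}
\end{gather}
Moreover $a\na u$ and $u\na a$ belong to $L^1_{loc}(\R^3\times[0,T))$, and for compactly supported Lipschitz $\phi$,
\begin{equation}\label{weak}
\int\phi\,u(t)\,dx+\int_0^t\!\!\int(a\na u-u\na a)\cdot\na\phi\,dx\,ds=\int\phi\,d\mu .
\end{equation}
\end{theo}

This is a counterpart of the characterizations of initial traces for the heat equation \cite{W} and the porous medium equation \cite{AC,BCP}. In contrast with the conditional estimate of \cite{GZ}, the bound \eqref{main.u} holds on all of $\R^3$, has exponent $1$, and has a constant independent of the solution.

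The core of the proof is Proposition \ref{prop}: if $A_R[u]\le1/\tau$ during a time interval of length $\tau$, then at the end of the interval the Fisher information in the ball of radius $R$ is at most $CR/\tau$. This estimate in turn shows that $A_R[u]$ can change by at most a factor $2$ in time $c/A_R[u]$, so its hypothesis can be checked on the initial trace. At the scale $\ell$ the equation is then uniformly parabolic.

Several ideas come from earlier work. The doubling of variables and the inequality for even functions on the sphere are from \cite{GS}. Lemma \ref{lem.even} is a coercive form of the inequality behind the monotonicity theorem of \cite{BJ}. The use of $\int u|\na^2\log u|^2$ to generate Fisher information is due to Ji \cite{Ji}. A weighted Fisher information is estimated for the Landau equation in \cite{Xu}, by comparing the weight with a symmetric two-particle weight, and we make a comparison of the same kind. What is new in Proposition \ref{prop} is that it is local and scale invariant, and uses neither entropy nor moments.

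The following consequences include the bounds of \cite{GZ} on mass, second moment, entropy and weighted Fisher information, now without evenness.

\begin{cor}\label{cor.mass}
Let $u$ be a classical solution on $(0,\infty)$ with initial trace $\mu$, and let $1\le p\le\infty$.
\begin{enumerate}
\item[(a)] If $\mu$ has a density $u_0\in L^p$, then $\|u(t)\|_{L^p}\le C\|u_0\|_{L^p}$ for all $t>0$.
\item[(b)] If $M=\mu(\R^3)<\infty$, then $\int u(t)=M$ and $\int|x|^2u(t)\le\int|x|^2d\mu+CM^{5/3}t^{2/3}$. Also
\[
c\,M^{1/p}t^{1/p-1}\le\|u(t)\|_{L^p}\le C\,M^{1/p}t^{1/p-1},
\]
where the upper bound holds for all $t>0$ and the lower bound for all large $t$.
\item[(c)] If $\mu$ has a density with finite mass, second moment and entropy, then for every $T<\infty$ we have $u\log u\in L^\infty(0,T;L^1)$ and $\sqrt u\in L^2(0,T;H^1(\R^3,\jp x^{-1}dx))$.
\end{enumerate}
\end{cor}

Our second theorem concerns uniqueness. Its hypothesis involves only the datum.

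\begin{theo}[Uniqueness]\label{thm.un}
There is a universal $\eps>0$ with the following property. Let $\mu\in\cM$ be finite, and suppose that for some $K<\infty$
\begin{equation}\label{cond}
\mu(B_R(x))\le R^3\big(\eps A_R[\mu](x)+K\big)\qquad\text{for all }x\in\R^3,\ R>0 .
\end{equation}
Then on each interval $(0,T)$ there is exactly one classical solution with initial trace $\mu$.
\end{theo}

Up to constants, \eqref{cond} is the $\eps$-Poincar\'e inequality used in \cite{GZ}, imposed at time zero, for one value of $\eps$, and on bump functions only. We show in the Appendix that it holds if $u_0\in L^1$ and $\jp xu_0\in L^{3/2}$, and for the area or length measure of a compact smooth surface or curve. It also holds for $u_0=|x|^{-2-\delta}\mathbf 1_{B_1}$ with $\delta>0$ small, a function that is not in $L^p$ for any $p\ge3/(2+\delta)$. For the Landau equation, uniqueness is known for data in weighted $L^p$ spaces with $p\ge3/2$ and in weighted spaces of $H^{-1/2}$ type \cite{CG,HJL,GSun}. Like \cite{GSun}, we estimate the difference of two solutions in a negative Sobolev norm. In our setting that norm is not known in advance to vanish at $t=0$, and we compensate with a Hardy inequality in time.

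Together, the two theorems produce a solution for which $t\|u(t)\|_{L^\infty}$ is constant.

\begin{cor}\label{cor.ss}
For every $M>0$ there is a smooth positive radial function $U$ such that $t^{-1}U(t^{-1/3}x)$ is a classical solution with initial trace $M\delta_0$.
\end{cor}

We do not prove uniqueness for general $\mu\in\cM$, in particular not for a Dirac mass. Nor do we claim that every weak solution is classical. For a sufficiently weak notion of solution this is false, by the stationary examples of \cite{GGN}.

Section \ref{sec.ex} contains the proofs of Theorem \ref{thm.ex} and Corollary \ref{cor.mass}. Section \ref{sec.un} contains those of Theorem \ref{thm.un} and Corollary \ref{cor.ss}.

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

Put $\alpha(z)=1/(4\pi|z|)$ and $B_R=B_R(0)$. We use three elementary bounds, valid for $f\ge0$:
\begin{gather}
\|a[f]\|_{L^\infty}\le C\|f\|_{L^1}^{2/3}\|f\|_{L^\infty}^{1/3},\qquad |\na a[f]|^2\le4\|f\|_{L^\infty}a[f],\label{pot}\\
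\int_{B_R}f\,a[f]\le CR^5A_R[f](0)^{5/4}\big(R^{-1}\|f\|_{L^3(B_R)}\big)^{3/4}.\label{energy}
\end{gather}
For \eqref{pot}, split the convolution at a radius and optimize. For \eqref{energy}, scale to $R=1$. Minkowski's inequality gives $\|a[f]\|_{L^2(B_1)}\le CA_1[f](0)$, and $\|f\|_{L^2(B_1)}\le\|f\|_{L^1(B_1)}^{1/4}\|f\|_{L^3(B_1)}^{3/4}$.

\medskip
\noindent{\em Step 1: Solutions with regularized data.}
We use the following result of Bowman and Ji \cite[Theorems 1.2 and 1.3]{BJ}. A nonzero bounded datum $u_0\ge0$ with finite Fisher information and finite moments of all orders has a global mass preserving solution of \eqref{eq}. This solution is smooth and positive for $t>0$, and attains $u_0$ weakly-$*$ in $L^\infty$. It is classical in our sense, since continuity of $u$ and bounded mass imply continuity of $a[u]$.

Given $\mu\in\cM$, let $\mu_n=G_n*(\mathbf 1_{B_n}\mu)$, where $G_n$ is the centered Gaussian of variance $1/n$. For large $n$ the result just quoted gives a global classical solution $u_n$ with trace $\mu_n$. Since $G_n*\jp\cdot^{-1}\le C\jp\cdot^{-1}$, dominated convergence shows that
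\begin{equation}\label{conv}
\int\phi\,d\mu_n\to\int\phi\,d\mu\qquad\text{for all continuous $\phi$ with $\jp x\phi$ bounded.}
\end{equation}
In Steps 2--5 we prove the assertions about arbitrary classical solutions. We return to $u_n$ in Step 6.

\medskip
\noindent{\em Step 2: A coercivity inequality.}

\begin{lemma}\label{lem.even}
Let $\psi\in C^\infty(\R^3)$ be even and constant outside a compact set, and let $F=e^\psi$. Then
\begin{equation}\label{even}
\int F\Big(\frac{|\na^2\psi|^2}{|z|}-\frac{z\cdot\na^2\psi\,\na\psi}{|z|^3}\Big)dz\ge\int F\,\frac{|\na\psi|^2}{|z|^3}\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Write $z=r\theta$ with $\theta\in S^2$. We first show that, for each $r$,
\begin{equation}\label{sphere}
j:=\int_{S^2}F|\na_\theta^2\psi|^2\ge\frac{10}3\,i,\qquad\text{where } i:=\int_{S^2}F|\na_\theta\psi|^2 .
\end{equation}
A better constant is obtained in \cite{GS}, but this one has a short proof. Let $X=\Delta_\theta\psi$ and $Y=|\na_\theta\psi|^2$. Bochner's formula, integrated against $F$, gives $j+i=\int F(X+Y)(X+Y/2)$. The function $\sqrt F$ is even, and the first nonzero eigenvalue of $-\Delta_\theta$ on even functions is $6$. Hence $\int(\Delta_\theta\sqrt F)^2\ge6\int|\na_\theta\sqrt F|^2$, that is, $\int F(X+Y/2)^2\ge6i$. Since
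\[
(X+Y/2)^2\le(X+Y)(X+Y/2)+X^2/4,\qquad X^2\le2|\na_\theta^2\psi|^2,
\]
we get $6i\le j+i+j/2$, which is \eqref{sphere}.

Now put $q=r\pa_r\psi$, $h=r^2\pa_r^2\psi$, $k=\na_\theta\psi$ and $n=r\pa_rk=\na_\theta q$. By evenness these quantities, and $\na_\theta^2\psi$, are $O(r^2)$ near the origin. In an orthonormal polar frame,
\[
r\na\psi=\begin{pmatrix}q\\k\end{pmatrix},\qquad
r^2\na^2\psi=\begin{pmatrix}h&(n-k)^T\\ n-k&\na_\theta^2\psi+q\,\mathrm{Id}\end{pmatrix}.
\]
With $dm=Fr^{-3}dr\,d\theta$, the right side of \eqref{even} is $\int(q^2+|k|^2)\,dm$. The left side is
\[
\int\big(h^2-hq+2q^2+|\na_\theta^2\psi|^2+2|n|^2-5n\cdot k+3|k|^2+2q\Delta_\theta\psi\big)\,dm .
\]
Integrating by parts in $\theta$, and then in $r$ using $qF=r\pa_rF$, we find
\[
\int q\Delta_\theta\psi\,dm=-\int(q|k|^2+n\cdot k)\,dm,\qquad \int q|k|^2dm=\int(2|k|^2-2n\cdot k)\,dm .
\]
So the left side of \eqref{even} equals
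\[
\int\big(h^2-hq+2q^2+|\na_\theta^2\psi|^2+2|n|^2-3n\cdot k-|k|^2\big)\,dm
\ge\int\Big(\frac74q^2+\Big(\frac{10}3-\frac98-1\Big)|k|^2\Big)dm .
\]
The last coefficient is $29/24>1$.
\end{proof}

For $x\ne y$, a vector field $p$ and a function $v\ge0$, write
\[
r=|x-y|,\qquad e=\frac{x-y}r,\qquad [p]=\frac{p(x)-p(y)}r,\qquad d\pi_v=\alpha(x-y)v(x)v(y)\,dx\,dy .
\]
The measure $\pi_v$ is symmetric in $x$ and $y$, and $\na\alpha(x-y)=-\alpha(x-y)\,e/r$.

\begin{lemma}\label{lem.coer}
Let $v=g^4$ with $0\le g\in C_c^\infty(\R^3)$. Put $p=\na\log v$ and $H=\na^2\log v$ on $\{v>0\}$, extend both by zero, and let $\cD[v]=\int|H(x)|^2d\pi_v=\int a[v]\,v|H|^2dx$. Then
\[
\int[p]\cdot H(x)e\,d\pi_v\le\frac23\cD[v],\qquad \int|[p]|^2d\pi_v\le3\cD[v],\qquad\int|p(x)|^4d\pi_v\le C\cD[v].
\]
\end{lemma}

\begin{proof}
Call the three integrals $P,Q,Z$, and let $\cD=\cD[v]$. All four are finite, because $v|H|^2$, $v|p|^4$ and $v(x)v(y)|[p]|^2$ are bounded.

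Fix $\xi\in\R^3$ and put $x=\xi+z/2$, $y=\xi-z/2$. The function $G(z)=g(x)g(y)$ is even, so Lemma \ref{lem.even} applies to $F=G^4+\delta$ for $\delta>0$. Both $F|\na^2\psi|^2$ and $F|\na\psi|^2/|z|^2$ are bounded uniformly in $\delta$, and they vanish where $G=0$. Where $G>0$, as $\delta\to0$,
\[
\na\psi/|z|\to\tfrac12[p],\qquad\na^2\psi\to\tfrac12\bar H,\qquad\bar H:=\tfrac12(H(x)+H(y)).
\]
Let $\delta\to0$ and integrate in $\xi$. By symmetry $P=\int[p]\cdot\bar He\,d\pi_v$, and we obtain
\[
P+Q\le\int|\bar H|^2d\pi_v\le\cD .
\]
Also $P^2\le Q\cD$. Thus $P^2\le(\cD-P)\cD$, so $P\le\frac{\sqrt5-1}2\cD\le\frac23\cD$. Next, $Q\le\cD+\frac12(Q+\cD)$ gives $Q\le3\cD$.

For the last inequality let $\Phi=|p|^2p$, so that $v\Phi=64g|\na g|^2\na g$ is smooth. Integration by parts and symmetry give
\[
\int a[v]\,v\big(|p|^4+|p|^2\operatorname{tr}H+2p\cdot Hp\big)dx=\int a[v]\Div(v\Phi)\,dx=\frac12\int[\Phi]\cdot e\,d\pi_v .
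\]
Since $|[\Phi]|\le C(|p(x)|^2+|p(y)|^2)|[p]|$, it follows that $Z\le CZ^{1/2}(\cD^{1/2}+Q^{1/2})$.
\end{proof}

\noindent{\em Step 3: The Fisher information on a ball.}
In Steps 3--5, $u$ is any classical solution on $(0,T)$, and $w=\log u$.

\begin{prop}\label{prop}
Let $0<\tau<t_0<T$, and suppose that $\tau A_R[u(t)](x_0)\le1$ for $t\in[t_0-\tau,t_0]$. Then
\[
\int_{B_R(x_0)}(u|\na w|^2)(t_0)\,dx+\|u(t_0)\|_{L^3(B_R(x_0))}+\int_{t_0-\tau/2}^{t_0}\int_{B_R(x_0)}au|\na w|^4dx\,dt\le\frac{CR}\tau .
\]
\end{prop}

\begin{proof}
By translation and \eqref{scaling} we may assume that $x_0=0$, $R=1$, and the time interval is $[0,1]$. Let $1\le\rho<\sigma\le2$ and $d=\sigma-\rho$. Choose smooth cutoffs $\zeta,\eta$ with values in $[0,1]$ such that
\[
\zeta=1\text{ on }B_\rho,\qquad\supp\zeta\subset B_{\rho+d/4},\qquad\eta=1\text{ on }B_{\rho+d/2},\qquad\supp\eta\subset B_\sigma,
\]
and $|\na^k\zeta|+|\na^k\eta|\le Cd^{-k}$ for $k=1,2$. Put $\omega=\zeta^8$. At each time define
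\[
J=\int\omega u|\na w|^2,\qquad D=\int_{B_\sigma}au|\na^2w|^2,\qquad E=d^{-4}\int_{B_\sigma}au,\qquad L=(D+E)^{3/4}E^{1/4}.
\]

{\em Quantities controlled by $D+E$.} Let $v=\eta^4u$ and $f=\zeta^4u$. Lemma \ref{lem.coer} applies to both. For $\chi\in\{\zeta,\eta\}$ we have $\chi^4|\na^2\log\chi|^2\le Cd^{-4}$ and $a[\chi^4u]\le a$. Hence
\begin{equation}\label{Dv}
\max\big(\cD[v],\cD[f]\big)^{1/2}\le D^{1/2}+CE^{1/2}.
\end{equation}
Let $p=\na\log v$ and $H=\na^2\log v$. They equal $\na w$ and $\na^2w$ near $\supp\zeta$. By Lemma \ref{lem.coer},
\begin{equation}\label{pi}
\int\big(|H(x)|^2+|[p]|^2+|p(x)|^4+|p(y)|^4\big)d\pi_v\le C(D+E),\qquad\int d\pi_v\le d^4E .
\end{equation}
The function $b=a-a[v]$ is nonnegative and harmonic in $B_{\rho+d/2}$. Therefore $|\na^kb|\le Cd^{-k}b$ on $\supp\zeta$ for $k=1,2$, and
\[
Z_b:=\int\omega bu|\na w|^4=-\int u\Div\big(\omega b|\na w|^2\na w\big)\le CZ_b^{1/2}D^{1/2}+CZ_b^{3/4}E^{1/4}.
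\]
Together with \eqref{pi}, this gives
\begin{equation}\label{Z}
\int\omega au|\na w|^4\le C(D+E).
\end{equation}

{\em The derivative of $J$.} Let $V=a\na w-\na a$, so that $u_t=\Div(uV)$ and $w_t=\Div V+V\cdot\na w$. Differentiating $J$ and integrating by parts, with summation over repeated indices, we get
\begin{equation}\label{Jprime}
J'=-2\int u\,(\omega\,\pa_{ij}w+\pa_i\omega\,\pa_jw)\,\pa_jV_i-\int u|\na w|^2\,V\cdot\na\omega .
\end{equation}
Near $\supp\zeta$ we have $u=v$ and
\begin{align*}
V&=\int\alpha(x-y)v(y)\,(p(x)-p(y))\,dy+b\na w-\na b,\\
\pa_jV_i&=a\,\pa_{ij}w-\int\alpha(x-y)v(y)\,[p]_i\,e_j\,dy+\pa_jb\,\pa_iw-\pa_{ij}b .
\end{align*}
Substitution into \eqref{Jprime} yields
\[
J'=-2\int\omega au|\na^2w|^2+2\int\omega(x)\,[p]\cdot H(x)e\,d\pi_v+T_1+T_2 .
\]
Here $T_1$ collects the two remaining double integrals and $T_2$ the remaining single integrals, so that
\begin{align*}
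|T_1|&\le\frac Cd\int\Big(|[p]|\,|p(x)|+|p(x)|^2\big(|p(x)|+|p(y)|\big)\Big)d\pi_v,\\
|T_2|&\le\frac Cd\int\zeta^7au\,\big(|\na^2w|+|\na w|^2+d^{-2}\big)\big(|\na w|+d^{-1}\big)\,dx .
\end{align*}
H\"older's inequality with exponents $2,4,4$, together with \eqref{pi} and \eqref{Z}, gives $|T_1|+|T_2|\le CL$. In $T_2$ we used $\zeta^7\le\zeta^4\zeta^2$ to distribute the cutoff between the two brackets.

In the main double integral we replace $\omega(x)$ by $\zeta^4(x)\zeta^4(y)$. These weights differ by at most $Cr/d$, and $r|[p]|\le|p(x)|+|p(y)|$. By \eqref{pi} the error is at most $CL$. The new integral is $\int[\na w]\cdot\na^2w(x)e\,d\pi_f$. On $\{\zeta>0\}$ we have $w=\log f-4\log\zeta$, and
\[
\zeta^4(x)\zeta^4(y)\,|[\na\log\zeta]|^2\le r^{-2}|\zeta(y)\na\zeta(x)-\zeta(x)\na\zeta(y)|^2\le Cd^{-4}.
\]
Thus $[\na\log\zeta]$ and $\na^2\log\zeta(x)$ have norm at most $CE^{1/2}$ in $L^2(\pi_f)$. Lemma \ref{lem.coer} for $f$ and \eqref{Dv} now give
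\[
\int[\na w]\cdot\na^2w(x)e\,d\pi_f\le\frac23\cD[f]+C\cD[f]^{1/2}E^{1/2}+CE\le\frac23D+CL .
\]
We have proved that
\begin{equation}\label{cacc}
J'+2\int_{B_\rho}au|\na^2w|^2\le\frac43D+CL .
\end{equation}

{\em Iteration.} On $B_2$ we have $a\ge(16\pi)^{-1}\int_{B_2}u$. Hence $\int_{B_2}u/a\le16\pi$, however small the mass in $B_2$ may be. By \eqref{Z} and the Cauchy--Schwarz inequality, $J\le C(D+E)^{1/2}$. Put $I_\rho=[1-\rho/2,1]$ and
\[
\mathbf J(\rho)=\sup_{I_\rho}\int_{B_\rho}u|\na w|^2,\qquad\mathbf D(\rho)=\int_{I_\rho}\int_{B_\rho}au|\na^2w|^2 .
\]
Since $\int_{B_2}u\le C$, the Sobolev inequality for $\sqrt u$ and \eqref{energy} give
\begin{equation}\label{sob}
\|u\|_{L^3(B_\sigma)}\le C(1+\mathbf J(\sigma)),\qquad E\le Cd^{-4}(1+\mathbf J(\sigma))^{3/4}\qquad\text{on }I_\sigma .
\end{equation}
Multiply \eqref{cacc} by the function of time that rises linearly from $0$ at $1-\sigma/2$ to $1$ at $1-\rho/2$ and then stays equal to $1$. Integration and Young's inequality give
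\[
\max\big(\mathbf J(\rho),2\mathbf D(\rho)\big)\le\int_{I_\sigma}\Big(\frac43D+CL+\frac2dJ\Big)dt\le\frac32\mathbf D(\sigma)+Cd^{-4}(1+\mathbf J(\sigma))^{3/4}.
\]
Let $\Psi=\mathbf D+\mathbf J/12$. As $(\frac12+\frac1{12})\frac32=\frac78$, another use of Young's inequality yields
\[
\Psi(\rho)\le\frac78\Psi(\sigma)+C(\sigma-\rho)^{-16}.
\]
Moreover $\Psi(2)<\infty$, because $u$ is positive and smooth in $x$ on $\overline B_2\times[0,1]$. As in \cite{GiG}, we iterate along $\rho_k=2-\lambda^k/2$, with $7/8<\lambda^{16}<1$, and obtain $\Psi(3/2)\le C$. Now apply \eqref{sob} and \eqref{Z} with $\rho=1$ and $\sigma=3/2$.
\end{proof}

\noindent{\em Step 4: Motion of the mass and the initial trace.}
For $\phi\in C_c^2(\R^3)$, integration by parts and symmetry give
\begin{equation}\label{sym}
\frac d{dt}\int\phi u=\int u\,(a\Delta\phi+2\na a\cdot\na\phi)=\int\big(\Delta\phi(x)-[\na\phi]\cdot e\big)\,d\pi_u .
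\end{equation}
For $m\in\{1,4\}$ let $|\phi|_m=\max_{0\le k\le2}\sup_x\jp x^{m+k}|\na^k\phi(x)|$. If $|x|\le|y|$, then $|[\na\phi]|\le C|\phi|_m\jp x^{-m-2}$. This follows from the mean value theorem when $r\le\jp x/2$, and from the triangle inequality otherwise. Therefore
\begin{equation}\label{transport}
\Big|\int\phi\,u(t)-\int\phi\,u(s)\Big|\le C|\phi|_m\int_s^t\!\!\int\jp x^{-m-2}au\,dx\,dt',\qquad0<s<t<T .
\end{equation}
By truncation this extends to all $\phi\in C^2$ with $|\phi|_m<\infty$.

\begin{lemma}\label{lem.A}
There is a universal $c_0\in(0,1/8]$ with the following property. Let $A(t)=A_R[u(t)](x)$, and let $0<s<t<T$ satisfy $(t-s)\min(A(s),A(t))\le c_0$. Then $\frac12\le A(t)/A(s)\le2$.
\end{lemma}

\begin{proof}
We may take $x=0$ and $R=1$. Then $A(t)=\int\jp y^{-1}u(t)\le4\pi a(0,t)$ is locally bounded. Suppose that $\tau A\le1$ on $[t-\tau,t]\subset(0,T)$. By \eqref{mono} we have $A_{2^k}[u](0)\le4^{-k}A$, so Proposition \ref{prop} applies on every ball $B_{2^k}$, $k\ge0$. With \eqref{energy} it gives
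\begin{equation}\label{W}
W(t):=\int\jp y^{-3}(au)(t)\le C\sum_{k\ge0}2^{2k}\big(4^{-k}A(t)\big)^{5/4}\tau^{-3/4}\le CA(t)^{5/4}\tau^{-3/4}.
\end{equation}
Taking $\tau$ small shows that $W$ is locally bounded. By \eqref{transport}, $A$ is locally Lipschitz and $|A'|\le CW$ almost everywhere.

Suppose first that $(t-s)A(s)\le c_1\le1/2$, and let $t'\in(s,t]$. As long as $A\le2A(s)$ on $[s,t']$, we may use \eqref{W} at time $t'$ with $\tau=t'-s$. This gives $|(A^{-1/4})'(t')|\le C(t'-s)^{-3/4}$, and so
\[
|A(t')^{-1/4}-A(s)^{-1/4}|\le C(t'-s)^{1/4}\le Cc_1^{1/4}A(s)^{-1/4}.
\]
For a small universal $c_1$, a continuity argument yields $\frac12\le A(t)/A(s)\le2$.

Set $c_0=c_1/4$. It remains to exclude the case in which $(t-s)A(t)\le c_0$ and $(t-s)A(s)>c_1$. In that case $(t-s')A(s')=c_1$ for some $s'\in(s,t)$. The first part then gives $(t-s')A(t)\ge c_1/2$, a contradiction.
\end{proof}

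Fix $t_1\in(0,T)$, and choose $R$ so large that $t_1A_R[u(t_1)](0)\le c_0$. For $s<t_1$ and $R'\ge R$, Lemma \ref{lem.A} gives
\begin{equation}\label{tail}
\int_{|y|>R'}\frac{u(y,s)}{|y|}\,dy\le\sqrt2\,R'^2A_{R'}[u(s)](0)\le2\sqrt2\,R'^2A_{R'}[u(t_1)](0).
\end{equation}
The right side tends to zero as $R'\to\infty$. After scaling to $R=t_1=1$, we have $W(s)\le Cs^{-3/4}$ by \eqref{W} with $\tau=s/2$. By \eqref{transport}, $\int\phi\,u(s)$ has a limit as $s\to0$ for every $\phi\in C_c^2$. In view of \eqref{tail} and the bound on $A_R[u(s)](0)$, the functions $u(s)$ converge to a measure $\mu$ in the sense of \eqref{conv}. The two bounds of Lemma \ref{lem.A} show that $\mu\in\cM$. This is the initial trace.

Letting $s\to0$ in Lemma \ref{lem.A}, we obtain, for all $x$, $R$ and $t<T$,
\begin{equation}\label{A0}
tA_R[\mu](x)<c_0\quad\Longrightarrow\quad\tfrac12A_R[\mu](x)\le A_R[u(s)](x)\le2A_R[\mu](x)\quad\text{for }0<s\le t .
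\end{equation}
Under the same hypothesis with $x=0$, \eqref{transport} and \eqref{W} give
\begin{equation}\label{modulus}
\Big|\int\phi\,u(s)-\int\phi\,d\mu\Big|\le C_{\phi,R,t}\,s^{1/4}\qquad\text{for }\phi\in C_c^2,\ 0<s\le t .
\end{equation}

\medskip
\noindent{\em Step 5: Pointwise bounds.}
Fix $(x,t)$, and define $R$ by $tA_R[\mu](x)=c_0/2$. By \eqref{mono}, $\ell\le R\le C\ell$. Translate and scale so that $x=0$ and $R=t=1$. Then $c\le\ell\le1$, and \eqref{A0} gives
\begin{equation}\label{norm}
c_0/4\le\int\jp y^{-1}u(y,s)\,dy\le c_0,\qquad0<s\le1 .
\end{equation}

{\em Bounds for $u$ and $a$.} For $s\in[1/2,1]$, Proposition \ref{prop} with $\tau=1/4$ gives $\|u(s)\|_{L^3(B_4)}\le C$. We treat $u\mathbf 1_{B_4}$ by Young's convolution inequality, and use \eqref{norm} for the rest and for the lower bound. This gives
\[
c\le a(s)\le C\text{ on }B_2,\qquad\|\na a(s)\|_{L^6(B_2)}\le C .
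\]
The bounds for $a$ in \eqref{main.a} follow. On $B_2\times[1/2,1]$ we can now read \eqref{eq} as a linear uniformly parabolic equation in divergence form, with drift in the subcritical space $L^\infty_tL^6_x$. The local boundedness and H\"older estimates for such equations \cite{AS} give a universal $\beta\in(0,1)$ with
\begin{equation}\label{DG}
\|u\|_{C^{\beta,\beta/2}(B_1\times[3/4,1])}\le C\sup_{1/2\le s\le1}\int_{B_2}u(s)\le C .
\end{equation}
The point $(x,t)$ was arbitrary, so $u\le C/t$ everywhere. This bound is invariant under \eqref{scaling}.

Given $y$, apply \eqref{pot} to $u\mathbf 1_{B_{2\jp y}}$, whose mass is at most $C\jp y$ by \eqref{norm}. The rest of $u$ contributes at most $C$ to $a(y,s)$. Hence
\begin{equation}\label{agrow}
a(y,s)\le Cs^{-1/3}\jp y^{2/3},\qquad|\na a(y,s)|\le Cs^{-2/3}\jp y^{1/3},\qquad0<s\le1 .
\end{equation}
Let $N(s)=\int\jp y^{-4}u(s)$. By \eqref{transport} with $m=4$,
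\[
N(s)\le\int\jp y^{-4}d\mu+C\int_0^s\sigma^{-1/3}N(\sigma)\,d\sigma .
\]
Gronwall's inequality and the first inequality in \eqref{DG} give $u(0,1)\le C\int\jp y^{-4}d\mu$. This is the first inequality in \eqref{main.u}. The second holds because the integral in \eqref{main.u} is at most $A_\ell[\mu](x)=1/t$.

{\em Derivatives.} Suppose that $\na^ju$, $j\le k$, are bounded in $C^{\beta,\beta/2}$ on a cylinder $B_\rho\times[1-\rho,1]$ with $\rho\le1/4$. Let $\chi\in C_c^\infty(B_\rho)$ equal $1$ on $B_{\rho/2}$. The functions $\na^ja[\chi u]=a[\na^j(\chi u)]$, $j\le k$, are bounded in the same space. On $B_{\rho/4}$, all spatial derivatives of $a[(1-\chi)u]$ are bounded by \eqref{norm}. They are Lipschitz in time by \eqref{W} and by \eqref{transport} with $\phi(y)=(1-\chi(y))\na^j\alpha(x-y)$. So the coefficients $a$ and $u$ of the linear equation $u_t=a\Delta u+u\cdot u$ have $k$ spatial derivatives bounded in $C^{\beta,\beta/2}$. Interior Schauder estimates \cite[Chapter 3]{F} bound $\na^ju$, $j\le k+2$, in that space on a smaller cylinder. Induction, starting from \eqref{DG}, completes the proof of \eqref{main.a}.

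{\em The flux near $t=0$.} By \eqref{norm} and \eqref{agrow}, $u\na a\in L^1(B_1\times(0,1))$. For $s\le1$, Proposition \ref{prop} with $\tau=s/2$ gives
\[
\int_{3s/4}^s\int_{B_1}a|\na u|\le\Big(\int_{3s/4}^s\int_{B_1}au|\na w|^4\Big)^{1/4}\Big(\int_{3s/4}^s\int_{B_1}au\Big)^{3/4}\le Cs^{-1/4}s^{1/2}.
\]
Summing over $s=(3/4)^k$ shows that $a\na u\in L^1(B_1\times(0,1))$. As $(x,t)$ was arbitrary, both terms of the flux lie in $L^1_{loc}(\R^3\times[0,T))$. Testing \eqref{eq} on $(s,t)$ and letting $s\to0$ proves \eqref{weak}.

\medskip
\noindent{\em Step 6: Passage to the limit.}
Applied to the sequence of Step 1, the next lemma completes the proof of Theorem \ref{thm.ex}.

\begin{lemma}\label{lem.comp}
Let $\mu_n,\mu\in\cM$ satisfy \eqref{conv}, and let $u_n$ be classical solutions on $(0,\infty)$ with traces $\mu_n$. Then a subsequence converges, locally uniformly in $\R^3\times(0,\infty)$, to a classical solution with trace $\mu$.
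\end{lemma}

\begin{proof}
By \eqref{conv} and \eqref{mono}, the lengths $\ell_n(x,t)$ are bounded above and away from zero on compact subsets of $\R^3\times(0,\infty)$. By \eqref{main.u}, \eqref{main.a} and the equation, $a[u_n]$, $\pa_tu_n$ and every $\na^ku_n$ are locally bounded, uniformly in $n$. So a subsequence converges locally uniformly, with all spatial derivatives, to some $u\ge0$.

Fix $t$, and let $R$ be so large that $tA_R[\mu](0)<c_0$. By \eqref{A0},
\[
\limsup_{n\to\infty}\ \sup_{0<s\le t}\int_{|y|>R}\frac{u_n(y,s)}{|y|}\,dy\le CR^2A_R[\mu](0),
\]
and the right side tends to zero as $R\to\infty$. Hence $a[u_n]\to a[u]$ locally uniformly. It follows that $a[u]$ and $u_t$ are continuous and that $u$ solves \eqref{eq}. The estimates \eqref{A0} and \eqref{modulus} pass to the limit, so $u$ has trace $\mu$, and $u(s)\not\equiv0$ for every $s>0$. In particular $a[u]>0$. Since $u_t-a[u]\Delta u\ge0$, the strong maximum principle gives $u>0$.
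\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.mass}]
(a) Fix $t$. Let $k(x,y)=\ell(x)(\ell(x)^2+|x-y|^2)^{-2}$ and $\Lambda=\ell(x)+\ell(y)+|x-y|$. For every $z$,
\[
\ell(y)+|y-z|\le\frac\Lambda{\ell(x)}\big(\ell(x)+|x-z|\big).
\]
By the definition of $\ell$ this implies $\ell(x)^3\le C\Lambda\ell(y)^2$, and likewise $\ell(y)^3\le C\Lambda\ell(x)^2$. The second inequality gives $\ell(y)\le\Lambda/2+C\ell(x)$, so $\Lambda\le C(\ell(x)+|x-y|)$. The first then gives
\[
k(x,y)\le C\ell(x)\Lambda^{-4}\le C\ell(y)^{2/3}\big(\ell(y)+|x-y|\big)^{-11/3}.
\]
Thus $\int k\,dx\le C$, while $\int k\,dy=\pi^2$. The case $p=\infty$ follows at once from \eqref{main.u}. By Jensen's inequality,
\begin{equation}\label{jensen}
\int\Phi(u(t)/C)\le C\int\Phi(u_0)
\end{equation}
for every convex nondecreasing $\Phi\ge0$. This covers $p<\infty$.

(b) Multiplying \eqref{A0} by $R^3$ and letting $R\to\infty$ gives $\int u(t)\le2M$. By \eqref{pot} and \eqref{main.u}, $\int au\le CM^{5/3}t^{-1/3}$. Then \eqref{sym} yields
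\[
\Big|\int\phi\,u(t)-\int\phi\,d\mu\Big|\le C\|\na^2\phi\|_{L^\infty}M^{5/3}t^{2/3},\qquad\phi\in C_c^2 .
\]
Let $\chi$ be smooth with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$. The choices $\phi=\chi(x/R)$ and $\phi=|x|^2\chi(x/R)$, with $R\to\infty$, prove the claims on mass and second moment. The upper $L^p$ bound follows by interpolation. With $\phi=\chi(x/R)$ and $R=C(Mt)^{1/3}$ we get $\int_{B_{2R}}u(t)\ge\mu(B_R)-M/4$. For large $t$ this exceeds $M/2$, and H\"older's inequality gives the lower bound.

(c) Here constants may depend on $u_0$ and $T$. By H\"older's inequality and (b), $\int u^{3/4}\le C(\int\jp x^2u)^{3/4}\le C$. This controls the negative part of $u\log u$. The positive part is controlled by \eqref{jensen} with $\Phi(s)=(1+s)\log(1+s)$.

Fix $s\in(0,T)$. On $\R^3\times[s,T]$ the functions $u$, $a$ and $\na a$ are bounded, and $u(1+w^2)\le C_su^{3/4}$. For large $R$, Proposition \ref{prop} and (b) give
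\[
\int_s^T\!\!\int_{B_R}au|\na w|^4\le C_sR,\qquad\int_s^T\!\!\int_{|x|>R/2}au\le C_sR^{-2}.
\]
The Cauchy--Schwarz inequality on dyadic annuli shows that $au|\na w|^2\in L^1(\R^3\times(s,T))$. We may therefore test \eqref{eq} with $(1+w)\chi(x/R)$ and let $R\to\infty$. Writing $\gamma=\jp x^{-1}$, and using $|x-y|\le\jp x\jp y$ as in \cite{GZ}, we obtain
\begin{align*}
\int(uw)(s)-\int(uw)(T)&=\frac12\int_s^T\!\!\int|\na w(x)-\na w(y)|^2d\pi_u\,dt\\
&\ge\frac1{4\pi}\int_s^T\Big(\int\gamma u\int\gamma u|\na w|^2-\Big|\int\gamma\na u\Big|^2\Big)dt .
\end{align*}
Now $|\int\gamma\na u|=|\int u\na\gamma|\le M$, and $\int\gamma u\ge M^{3/2}(\int\jp x^2u)^{-1/2}\ge c$. The left side is bounded independently of $s$, and we let $s\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm.un}}\label{sec.un}

Existence follows from Theorem \ref{thm.ex}. Let $u_1,u_2$ be classical solutions on $(0,T)$ with trace $\mu$, and let $M=\mu(\R^3)$. The proof of Corollary \ref{cor.mass}(b) shows that both have mass $M$. In this section we write
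\[
u=\frac{u_1+u_2}2,\qquad a=a[u],\qquad v=u_1-u_2,\qquad b=a[u_1]-a[u_2],
\]
and
\[
y(t)=\int|\na b|^2=\int bv,\qquad D(t)=\int av^2 .
\]
Both quantities are finite, since $u_i(t)\in L^1\cap L^\infty$. Fix $t_0\in(0,T)$ with $t_0\le1$ and $Kt_0\le\eps$. The universal constants below do not depend on $\eps$, which is chosen at the end.

\begin{lemma}\label{lem.small}
There is a universal $C_1$ such that, with $\kappa=C_1\eps$,
\[
\|u(t)\|_{L^\infty}\le\frac{C\eps}t,\qquad y(t)\le C_{K,M}\,t^{-\kappa/2}\qquad\text{for }0<t\le t_0 .
\]
Moreover $a(x,s)\le C(t/s)^{1/3}a(x,t)$ for $0<s\le t<T$.
\end{lemma}

\begin{proof}
By \eqref{main.u} and \eqref{cond},
\[
u_i(x,t)\le C\sum_{k\ge0}2^{-4k}\ell^{-3}\mu(B_{2^k\ell}(x))\le C\Big(\frac\eps t+K\Big).
\]
Next fix $x$, and let $h(R)=R^2A_R[\mu](x)$. For $R\le1$, \eqref{cond} and \eqref{mono} give
\begin{align*}
-h'(R)=\int\frac{R\,d\mu(z)}{(R^2+|x-z|^2)^{3/2}}&\le\frac C{R^2}\sum_{k\ge0,\ 2^kR\le1}2^{-3k}\mu(B_{2^kR}(x))+8M\\
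&\le C_1\eps\,\frac{h(R)}R+C(K+M).
\end{align*}
Since $h(1)\le M$, we deduce that $h(R)\le C(K+M)R^{-\kappa}$. As $h$ decreases, $\ell^2/t=h(\ell)\le\max(1,h(\sqrt t))$. The bound for $y$ follows from \eqref{main.a} and $y\le2\sum_i\int a[u_i]u_i$.

Finally, $\ell^3/t=\ell^3A_\ell[\mu](x)$ is nondecreasing in $t$, and $t^{1/3}a$ is comparable to $(\ell^3/t)^{2/3}$ by \eqref{main.a}.
\end{proof}

For a matrix field $\Sigma$, let $\cR\Sigma=\pa_i\pa_j(-\Delta)^{-1}\Sigma_{ij}$. This is a combination of second order Riesz transforms.

\begin{prop}\label{prop.stab}
The function $y$ is locally Lipschitz on $(0,T)$, and
\begin{equation}\label{stab}
y'+D\le C\|u\|_{L^\infty}\,y\qquad\text{almost everywhere.}
\end{equation}
There is also a matrix field $\Sigma\in L^\infty_{loc}((0,T);L^2)$ such that
\begin{equation}\label{bt}
b(t)-b(s)=\int_s^t\cR\Sigma(\sigma)\,d\sigma,\qquad\int\frac{|\Sigma|^2}a\,dx\le C\big(D+\|u\|_{L^\infty}y\big).
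\end{equation}
\end{prop}

\begin{proof}
As in \cite{GZ}, the Poisson equation allows us to write $\pa_tu_i=\Div\Div S_i$, where
\[
S_i=\big(a[u_i]u_i-|\na a[u_i]|^2\big)\mathrm{Id}+2\na a[u_i]\otimes\na a[u_i].
\]
Put
\[
\Sigma=S_1-S_2=(av+bu-2\na a\cdot\na b)\,\mathrm{Id}+2(\na a\otimes\na b+\na b\otimes\na a).
\]
Locally uniformly in time, we have $u_i\in L^1\cap L^\infty$, $a[u_i]\in L^6\cap L^\infty$ and $\na a[u_i]\in L^2\cap L^\infty$. Hence $\Sigma\in L^\infty_{loc}((0,T);L^2)$. The two sides of the identity in \eqref{bt} differ by a harmonic function in $L^6+L^2$, so they agree.

For $\phi\in C_c^\infty$ we have the Hardy inequality
\[
\int\frac ua\phi^2=\int\Big(2\phi\na\phi\cdot\frac{\na a}a-\phi^2\frac{|\na a|^2}{a^2}\Big)\le\int|\na\phi|^2 .
\]
By density and Fatou's lemma it holds for $\phi=b$. Together with \eqref{pot}, it gives
\begin{equation}\label{X}
\int\frac{u^2b^2+|\na a|^2|\na b|^2}a\le5\|u\|_{L^\infty}\,y .
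\end{equation}
This proves the inequality in \eqref{bt}.

Next, $y(t)-y(s)=\int(b(t)-b(s))(v(t)+v(s))$. The function $v$ is weakly continuous in time with values in $L^2$. So \eqref{bt} shows that $y$ is locally Lipschitz, and that $y'=2\int v\,\cR\Sigma=2\int\Sigma:\na^2b$ almost everywhere. We have $\Delta b=-v$ and
\[
4\int\na a\cdot\na^2b\,\na b=2\int\na a\cdot\na|\na b|^2=2\int u|\na b|^2 .
\]
Therefore
\[
\frac12y'=-D-\int ubv+2\int v\,\na a\cdot\na b+2\int u|\na b|^2 .
\]
Young's inequality and \eqref{X} give \eqref{stab}.
\end{proof}

We can now finish the proof. Take $\eps$ so small that $\kappa\le1/3$, and let $\|\cdot\|_*$ be the norm of $L^2((0,t_0),t^\kappa dt)$. By Lemma \ref{lem.small},
\[
Y:=\int_0^{t_0}t^{\kappa-1}y(t)\,dt<\infty,\qquad\lim_{t\to0}t^\kappa y(t)=0 .
\]
Multiplying \eqref{stab} by $t^\kappa$ and integrating, we get
\begin{equation}\label{DY}
\|D^{1/2}\|_*^2\le(\kappa+C\eps)Y\le C\eps Y .
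\end{equation}

We next bound $Y$ in terms of $D$. The average of $a(\cdot,t)$ over any ball is at most $C$ times its infimum there, because the same is true of each function $\alpha(\cdot-z)$. This property is also used in \cite{GZ}. It shows that $1/a(\cdot,t)$ is a Muckenhoupt weight for the exponent $2$, with a universal constant. Riesz transforms are bounded in $L^2$ with such a weight, with a norm depending only on that constant \cite{CF}. Put $g(t)=\|\cR\Sigma(t)\|_{L^2(dx/a(t))}$. By \eqref{bt}, Lemma \ref{lem.small} and \eqref{DY},
\[
\|g\|_*^2\le C\eps Y .
\]
The identity in \eqref{bt} and the last claim of Lemma \ref{lem.small} give
\[
\|b(t)-b(s)\|_{L^2(dx/a(t))}\le C\int_s^t(t/\sigma)^{1/6}g(\sigma)\,d\sigma .
\]
As $s\to0$, both $u_i(s)$ converge to $\mu$ in the sense of \eqref{conv}, so $b(s)\to0$ in distributions. By lower semicontinuity, $n(t):=\|b(t)\|_{L^2(dx/a(t))}$ satisfies
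\[
\frac{n(t)}t\le C\int_0^1\theta^{-1/6}g(\theta t)\,d\theta .
\]
Minkowski's inequality and $\kappa\le1/3$ yield
\[
\|n/t\|_*\le C\|g\|_*\int_0^1\theta^{-1/6-(1+\kappa)/2}d\theta\le C\|g\|_* .
\]
Since $y=\int bv\le nD^{1/2}$, we conclude that
\[
Y\le\|n/t\|_*\,\|D^{1/2}\|_*\le C\eps Y .
\]
For a small universal $\eps$ this forces $Y=0$. Thus $u_1=u_2$ on $(0,t_0]$. By \eqref{stab}, \eqref{main.u} and Gronwall's inequality, they agree on $(0,T)$. \qed

\begin{proof}[Proof of Corollary \ref{cor.ss}]
We use a standard fixed point argument for self-similar profiles; compare \cite{EMR}. Let $C_*$ be a universal constant with $u\le C_*/t$, and fix $\lambda>1$. Let $\mathcal K$ be the set of radial functions $f$ with
\[
0\le f\le\frac{C_*\lambda}{\lambda-1},\qquad\int f=M,\qquad\int|x|^2f\le E .
\]
For large $E$ this set is nonempty, convex and weakly compact in $L^2$, and weak convergence within it implies \eqref{conv}. Bounded data satisfy \eqref{cond}. So each $f\in\mathcal K$ has a unique classical solution $u_f$, which is radial by uniqueness.

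The map $f\mapsto\lambda u_f(\lambda^{1/3}\cdot,\lambda-1)$ preserves the mass and the upper bound. By Corollary \ref{cor.mass}(b), the image has second moment at most $\lambda^{-2/3}(E+CM^{5/3}(\lambda-1)^{2/3})$. This is at most $E$ when $E$ is large. The map is weakly continuous by Lemma \ref{lem.comp} and uniqueness. By the Schauder--Tychonoff theorem it has a fixed point $f$.

Put $\tilde u(x,t)=u_f(x,t-1)$ for $t>1$, and $\mathcal S_\lambda\tilde u(x,t)=\lambda\tilde u(\lambda^{1/3}x,\lambda t)$. Then $\mathcal S_\lambda\tilde u$ is a solution for $t>1/\lambda$ that equals $f$ at $t=1$. By uniqueness it extends $\tilde u$. Iterating, we obtain an $\mathcal S_\lambda$-invariant classical solution on $(0,\infty)$. At time $\lambda^{-k}$ it equals $\lambda^kf(\lambda^{k/3}\cdot)$, so its trace is $M\delta_0$.

Now take $\lambda_n=2^{2^{-n}}$ and apply Lemma \ref{lem.comp} to the corresponding solutions. The limit is radial, has trace $M\delta_0$, and is invariant under every $\mathcal S_{\lambda_n}$. By continuity it is invariant under $\mathcal S_\lambda$ for all $\lambda>0$. Its value at $t=1$ is the profile $U$.
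\end{proof}

\section*{Appendix}

\begin{lemma}[Data covered by Theorem \ref{thm.un}]
A finite measure $\mu\in\cM$ satisfies \eqref{cond} in each of the following cases.
\begin{enumerate}
\item[(a)] For a sufficiently small universal $\eps'>0$ and some $K'$,
\[
\int\phi^2d\mu\le\eps'\int a[\mu]\,|\na\phi|^2dx+K'\int\phi^2dx\qquad\text{for all }\phi\in C_c^\infty(\R^3).
\]
\item[(b)] $\sup_x\jp x\,\mu(B_R(x))=o(R)$ as $R\to0$. This includes densities with $\jp xu_0\in L^{3/2}$ and the area measure of a compact smooth surface.
\item[(c)] $\mu$ is the length measure of a compact smooth curve.
\item[(d)] $\mu=|x|^{-2-\delta}\mathbf 1_{B_1}dx$, with $\delta>0$ below a universal threshold.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $\phi$ equal to $1$ on $B_R(x)$ and supported in $B_{2R}(x)$, with $0\le\phi\le1$ and $|\na\phi|\le C/R$. Then use $\int_{B_{2R}(x)}a[\mu]\le CR^5A_R[\mu](x)$.

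In the other cases put $h=R^2A_R[\mu](x)$, so that \eqref{cond} reads $\mu(B_R(x))\le\eps Rh+KR^3$. Since $\mu$ is finite, it suffices to check this for small $R$.

For (b), note that $h\ge c_\mu\jp x^{-1}$ when $R\le1$. For a density, H\"older's inequality gives $\jp x\,\mu(B_R(x))\le CR\,\|\jp\cdot u_0\|_{L^{3/2}(B_R(x))}$, which is $o(R)$ uniformly in $x$. For a compact surface, $\mu(B_R(x))\le C_\mu R^2$.

For (c), we have $\mu(B_R(x))\le C_\mu R$. If $B_R(x)$ meets the curve, integration along the curve gives $h\ge c\log(1/R)$ for small $R$.

For (d), let $\delta\le1/2$ and $\rho=\max(R,|x|)$. Then $\mu(B_R(x))\le CR^3\rho^{-2-\delta}$. If $\rho^{-\delta}\le2$, this is at most $C_\delta R^3$. Otherwise
\[
h\ge c\int_{\rho<|z|<1}|z|^{-3-\delta}dz\ge\frac c\delta\,\rho^{-\delta},
\]
and so $\mu(B_R(x))\le C\delta Rh$.
\end{proof}

\end{document}
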